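\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Um}{Um}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sr}{sr}
\newcommand{\m}{\mathfrak m}
\newcommand{\Fp}{\overline{\mathbb F}_p}

\begin{document}

\begin{center}
{\bf\large An elementary proof of Keshari's cancellation theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Throughout, ``ring'' means commutative Noetherian ring and ``module''
means finitely generated module.

A projective module $P$ over a ring $A$ is called {\it cancellative}
if it is isomorphic to every module $Q$ such that
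$P\oplus A^m\cong Q\oplus A^m$ for some $m$. By Bass' cancellation
theorem \cite{Bass}, this is automatic once the rank of $P$ exceeds
$d=\dim A$. In rank $d$ it can fail, and several of the positive
results were obtained in two stages, first for $A^d$ and then for
arbitrary $P$. For affine algebras over $\mathbb Z$, the two stages are
due to Vaserstein \cite{SV} and to Mohan Kumar, Murthy and Roy
\cite{MMR}. Over an infinite perfect $C_1$-field in which $d!$ is
invertible, they are due to Suslin \cite{Su} and to Bhatwadekar
\cite{Bh2}.

Over a single ring, the second stage does not follow from the first
(\cite{Bh1}, Example 3.11). Keshari (\cite{K}, Theorem 1.3) showed that
it does follow when finite extensions are taken into account. The
purpose of this note is to give a simpler proof of his theorem
(\ref{main}).

\begin{theorem}\label{i1}
Let $A$ be a $d$-dimensional ring such that $R^d$ is cancellative
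whenever $R$ is a finite extension of $A$. Then all projective
$A$-modules of rank $d$ are cancellative.
\end{theorem}

The problem is to move a unimodular element $x\in A\oplus P$ to
$e=(1,0)$ by an automorphism. The proof in \cite{K} passes to
$A_{\rm red}$ and uses a lemma of Lindel \cite{L} to trivialize $P$
away from a non-zero-divisor $s$. It then has two halves. Modulo $s^2$
the dimension drops, so Bass' theorem for projective modules applies,
and the resulting transvections are lifted by a result of Bhatwadekar
and Roy \cite{BR}. What remains is turned into a unimodular row over a
fibre product, and a completion of this row is carried back to
$A\oplus P$ by a group homomorphism of Wiemers \cite{W}. Dhorajia and
Keshari \cite{DK} follow the same plan in their analogue of (\ref{i1})
for elementary groups.

Our observation is that the first half is unnecessary, because the
second half can be carried out modulo an arbitrary ideal $J$. If $P$
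is trivialized away from $s$, a congruence $x\equiv e$ modulo $s^2A+J$
can be improved to a congruence modulo $J$ (\ref{step}). Here $s$ may
be a zero-divisor. Since $P$ is locally free, finitely many such
squares $s^2$ generate the unit ideal. We start with the vacuous
congruence modulo the unit ideal and delete the generators one at a
time, ending with $x=e$.

This argument needs no reduction to $A_{\rm red}$, no generic
trivialization and no lifting of automorphisms. It uses no
cancellation or splitting theorem for projective modules; indeed,
Bass' cancellation theorem comes out as a by-product (\ref{rem}). The
dimension enters only through the stable range bound for rows, whose
short proof is included. Thus the proof of (\ref{i1}) quotes nothing
beyond basic commutative algebra.

Several ingredients are borrowed. The case $J=0$ of (\ref{step}) is
essentially (\cite{K}, Lemma 3.3), and the use of the ring
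$A[X]/(X^2-sX)$ comes from there. The maps in (\ref{cover}) are a weak
form of Lindel's. The formula $1+UNV$ is a form of Wiemers', but we need
only its invertibility, which is Jacobson's familiar remark on $1+ab$
and $1+ba$. Working through a cover by principal open sets is in the
spirit of Quillen's patching \cite{Q}. It also appears, for rank $>d$,
in Gupta's account (\cite{G}, Section 2) of a theorem of Heitmann, and
the same paper adapts Lindel's method to a setting where no suitable
non-zero-divisor is available.

Keshari has a companion result in rank $d-1$, stated for $k=\Fp$ and
$d\geq4$ (\cite{K}, Theorem 1.6). His proof uses the bound on
projective stable range from \cite{MMR}. Our argument gives it from the
ordinary stable range (\ref{fp}).

\begin{theorem}\label{i2}
Let $A$ be an affine algebra of dimension $d\geq2$ over a subfield $k$
of $\Fp$, such that $R^{d-1}$ is cancellative whenever $R$ is a finite
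extension of $A$. Then all projective $A$-modules of rank $d-1$ are
cancellative.
\end{theorem}

\section{Preliminaries}

Everything in this section is classical. The proofs are included so
that the whole argument is visible.

Let $B$ be a ring and $M$ a $B$-module. An element $x\in M$ is
{\it unimodular} if some linear form takes the value $1$ on it, and
$\Um(M)$ is the set of such elements. For an ideal $I$, we write
$x\equiv x'\pmod I$ when $x-x'\in IM$. A vector in $B^n$ is
{\it unimodular modulo $I$} if its entries together with $I$ generate
$B$, that is, if it is non-zero modulo every maximal ideal containing
$I$. Matrices act on the left, $e_1$ is the first standard basis
vector, and a scalar also denotes multiplication by that scalar.

\begin{lemma}\label{orbit}
Let $P$ be a projective $B$-module and $M=B\oplus P$. Then $\Aut(M)$ is
transitive on $\Um(M)$ if and only if $B\oplus Q\cong M$ always implies
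$Q\cong P$.
\end{lemma}

\begin{proof}
The unimodular elements of $M$ are the elements $x=\theta(1,0)$, where
$\theta:B\oplus Q\to M$ is an isomorphism for some $Q$. If $x$ is in the
orbit of $(1,0)$, then $Q\cong M/Bx\cong P$. Conversely, an isomorphism
$f:P\to Q$ gives the automorphism $\theta\circ(1\oplus f)$, which sends
$(1,0)$ to $x$.
\end{proof}

\begin{definition}
We write $\sr(B)\leq r$ if, for every $n\geq r$ and every
$(c,z)\in\Um(B\oplus B^n)$, the set $z+cB^n$ contains a unimodular
vector.
\end{definition}

\begin{lemma}\label{sr}
Suppose that $\sr(B)\leq n$.

$(i)$ If $z\in B^n$ is unimodular modulo $I$, then $z+IB^n$ contains a
unimodular vector.

$(ii)$ $\GL_{n+1}(B)$ is transitive on $\Um(B^{n+1})$.
\end{lemma}

\begin{proof}
For $(i)$, choose $c\in I$ with $(c,z)$ unimodular. For $(ii)$, let
$(c,z)$ be unimodular and choose a unimodular $z'\in z+cB^n$. Elementary
operations give $(c,z)\mapsto(c,z')\mapsto(1,z')\mapsto(1,0)$.
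\end{proof}

The next bound is due to Bass \cite{Bass}.

\begin{lemma}\label{dim}
If $\dim B=d$, then $\sr(B)\leq d+1$.
\end{lemma}

\begin{proof}
Let $(c,z_1,\ldots,z_n)$ be unimodular, with $n>d$. We choose
$z_i'=z_i+cb_i$ successively, so that every prime containing
$z_1',\ldots,z_i'$ but not $c$ has height $\geq i$. At stage $i$,
consider the finitely many primes which are minimal over
$(z_1',\ldots,z_{i-1}')$ and do not contain $c$. By prime avoidance,
some $b_i$ lies in exactly those of them which do not contain $z_i$.
Then $z_i'$ lies in none of them. So a prime containing
$z_1',\ldots,z_i'$ but not $c$ strictly contains one of them, and has
height $\geq i$. Since $n>d$, a prime containing all the $z_i'$ would
contain $c$, hence all the $z_i$, which is impossible.
\end{proof}

The last lemma is local freeness with the denominators cleared.

\begin{lemma}\label{cover}
Let $P$ be a projective $B$-module of rank $n$. There are elements
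$s_1,\ldots,s_\ell$ generating the unit ideal, and linear maps
$u_i:B^n\to P$ and $v_i:P\to B^n$, such that $u_iv_i=s_i$ and
$v_iu_i=s_i$.
\end{lemma}

\begin{proof}
Let $\m$ be a maximal ideal. As $P$ is finitely presented, an
isomorphism $B_\m^n\to P_\m$ and its inverse can be written as $u/a$ and
$v/b$, with $u,v$ defined over $B$ and $a,b\notin\m$. Some $t\notin\m$
kills both $uv-ab$ and $vu-ab$. Both composites of $tu$ and $v$ then
equal $s=tab\notin\m$. As $\m$ varies, these elements $s$ generate the
unit ideal, so finitely many of them do.
\end{proof}

\section{Main Theorem}

For $s\in A$, put $R(s)=A[X]/(X^2-sX)$. This ring is free over $A$ with
basis $1,X$, so it is a finite extension of $A$ of the same dimension.
The substitutions $X=0$ and $X=s$ define $A$-algebra maps $R(s)\to A$.

The proof consists of the following step, applied repeatedly.

\begin{lemma}\label{step}
Let $u:A^n\to P$ and $v:P\to A^n$ be maps of $A$-modules with $uv=s$ and
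$vu=s$, and put $R=R(s)$. Assume that $\sr(R)\leq n+1$ and that
$\GL_{n+1}(R)$ is transitive on $\Um(R^{n+1})$. Put $M=A\oplus P$ and
$e=(1,0)\in M$. If $J$ is an ideal of $A$ and $x\in\Um(M)$ satisfies
$x\equiv e\pmod{s^2A+J}$, then there is $h\in\Aut(M)$ with
$h^{-1}x\equiv e\pmod J$.
\end{lemma}

\begin{proof}
The maps $U=1\oplus u:A^{n+1}\to M$ and $V=s\oplus v:M\to A^{n+1}$
satisfy
$$UV=s,\qquad VU=s,\qquad Ue_1=e,\qquad Ve=se_1.$$
Choose $w\in M$ with $x\equiv e+s^2w\pmod J$, and put $y=Vw$. Then
\begin{equation}\label{eq}
U(e_1+sy)=e+s^2w\equiv x\pmod J.
\end{equation}
Since $x$ is unimodular, it follows that $e_1+sy$ is unimodular modulo
$J$.

The set $XJ$ is an ideal of $R$, and $e_1+Xy\in R^{n+1}$ is unimodular
modulo $XJ$. Indeed, a maximal ideal containing $XJ$ either contains
$X$, or contains both $J$ and $X-s$. Modulo such an ideal, the vector
becomes $e_1$ or $e_1+sy$ respectively, and so is non-zero. By
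(\ref{sr}$(i)$), we can change $y$ by an element of $JA^{n+1}$ so that
$e_1+Xy$ is unimodular. The congruence $U(e_1+sy)\equiv x\pmod J$ in
(\ref{eq}) is not affected.

By hypothesis, $Ge_1=e_1+Xy$ for some $G\in\GL_{n+1}(R)$. Its value
$G_0\in\GL_{n+1}(A)$ at $X=0$ fixes $e_1$. Hence $GG_0^{-1}=1+XN$, where
$N$ is a matrix over $A$ with $Ne_1=y$. Setting $X=s$ shows that $1+sN$
is invertible.

Now put $h=1+UNV$. Since $VU=s$, multiplying out shows that
$1-U(1+sN)^{-1}NV$ is a two-sided inverse of $h$. Finally,
$$he=e+sUNe_1=U(e_1+sy)\equiv x\pmod J,$$
and so $h^{-1}x\equiv e\pmod J$.
\end{proof}

\begin{proposition}\label{gen}
Let $r\geq0$. Assume that, for every $s\in A$, we have
$\sr(R(s))\leq r+1$ and the $R(s)$-module $R(s)^r$ is cancellative. Then
every projective $A$-module $P$ of rank $n\geq r$ is cancellative.
\end{proposition}

\begin{proof}
For every $s$, the group $\GL_{n+1}(R(s))$ is transitive on
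$\Um(R(s)^{n+1})$. This follows from (\ref{orbit}) if $n=r$, and from
(\ref{sr}$(ii)$) if $n>r$. So (\ref{step}) applies to each of the
elements $s_1,\ldots,s_\ell$ given by (\ref{cover}).

Put $J_i=(s_1^2,\ldots,s_i^2)$, so that $J_\ell=A$ and $J_0=0$. Let
$x\in\Um(A\oplus P)$. Trivially $x\equiv e\pmod{J_\ell}$. By
(\ref{step}), a unimodular element congruent to $e$ modulo $J_i$ can be
moved by an automorphism to one congruent to $e$ modulo $J_{i-1}$. After
$\ell$ steps, $x$ has been moved to $e$.

By (\ref{orbit}), $A\oplus P\cong A\oplus Q$ therefore implies
$P\cong Q$. This holds for all projective modules of rank $\geq r$.
Applying it in turn to $P\oplus A^{m-1},\ldots,P\oplus A,P$ cancels
$A^m$.
\end{proof}

Both theorems of the introduction are special cases.

\begin{theorem}\label{main}
Let $A$ be a $d$-dimensional ring such that $R^d$ is cancellative
whenever $R$ is a finite extension of $A$. Then all projective
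$A$-modules of rank $d$ are cancellative.
\end{theorem}

\begin{proof}
Each $R(s)$ is a finite extension of $A$ of dimension $d$. So $R(s)^d$
is cancellative, and $\sr(R(s))\leq d+1$ by (\ref{dim}). Apply
(\ref{gen}) with $r=d$.
\end{proof}

\begin{theorem}\label{fp}
Let $A$ be an affine algebra of dimension $d\geq2$ over a subfield $k$
of $\Fp$, such that $R^{d-1}$ is cancellative whenever $R$ is a finite
extension of $A$. Then all projective $A$-modules of rank $d-1$ are
cancellative.
\end{theorem}

\begin{proof}
By a theorem of Suslin and Vaserstein (\cite{SV}, Corollary 17.3),
every affine $k$-algebra $B$ satisfies $\sr(B)\leq\max(2,\dim B)$. Hence
$\sr(R(s))\leq d$ for all $s$. Apply (\ref{gen}) with $r=d-1$.
\end{proof}

\begin{remark}\label{rem}
For an arbitrary ring $A$ of dimension $d$, the hypotheses of
(\ref{gen}) hold with $r=d+1$, by (\ref{dim}), (\ref{sr}$(ii)$) and
(\ref{orbit}). So (\ref{gen}) also contains Bass' theorem that
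projective $A$-modules of rank $>d$ are cancellative.
\end{remark}

\end{document}
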